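\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Eigenvectors and Equations of Odeco Tensors:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robeva proved two theorems about orthogonally decomposable (odeco) symmetric tensors. The first lists all of their complex eigenvectors. The second gives a quadratic Gr\"obner basis for the prime ideal of the odeco variety in two variables. We give short, self-contained proofs of both in full generality. The first comes down to the equation $c^{d-1}=c$. The second, originally proved with the help of a computer, comes down to the fact that a multiset of integers differing by at most one is determined by its size and its sum.
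\end{abstract}

\section{Introduction}

In a suitable orthonormal basis, a real symmetric matrix acts on each coordinate separately. The symmetric tensors that share this property are the \emph{orthogonally decomposable}, or \emph{odeco}, ones. These are the tensors $T\in S^d(\mathbb R^n)$ of the form
\[
T=\lambda_1v_1^{\otimes d}+\cdots+\lambda_lv_l^{\otimes d},
\]
with $v_1,\dots,v_l\in\mathbb R^n$ orthonormal and $\lambda_1,\dots,\lambda_l\in\mathbb R$. Robeva \cite{Rob} studied two questions about them.

\bigskip
\noindent\textbf{Question 1.} \textit{What are the eigenvectors of an odeco tensor?}

\medskip
\noindent\textbf{Question 2.} \textit{Which polynomials vanish on all odeco tensors?}
\bigskip

Contracting $T$ with $d-1$ copies of $w\in\mathbb C^n$ gives the vector
\begin{equation}\label{eq:contraction}
Tw^{d-1}=\sum_{i=1}^l\lambda_i(v_i\cdot w)^{d-1}v_i,
\end{equation}
where the dot product is bilinear. Following Lim \cite{Lim} and Qi \cite{Qi}, we call $w\neq0$ an \emph{eigenvector} of $T$ if $Tw^{d-1}=\lambda w$ for some $\lambda\in\mathbb C$. Eigenvectors are counted up to scaling.

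Robeva answered Question 1 completely \cite[Theorem 2.3]{Rob}, and Question 2 for $n=2$ \cite[Theorem 3.6]{Rob}. We reprove these theorems in Sections \ref{sec:eigen} and \ref{sec:variety}, respectively. Section \ref{sec:eigen} uses only linear algebra. Section \ref{sec:variety} also uses the division algorithm for polynomials. No result from the papers discussed below is needed.

\subsection{Earlier work on the eigenvectors}

The proof in \cite{Rob} finds the minimal primes of an ideal of $2\times2$ minors, using the theory of binomial ideals \cite{ES}. It then changes coordinates and extends the answer to $l<n$.

Elementary arguments are known for parts of the theorem. Cartwright and Sturmfels \cite[Example 2.2]{CS} had already treated diagonal tensors with $l=n$. They scale the eigenvalue to $1$, which produces each eigenvector $d-2$ times, and then pass to orbits under the roots of unity. Abo, Seigal and Sturmfels \cite[proof of Theorem 2.1]{ASS} treat the form $x_1^d+\cdots+x_n^d$. They solve the equations given by the minors on each support, with one coordinate set to $1$, and add up the counts by the binomial theorem. Hu \cite[proof of Theorem 4.7]{Hu} lists the real unit eigenvectors with nonzero eigenvalue of any odeco tensor, by direct calculation.

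Our proof combines the decoupled equations of \cite{CS} with the normalization of \cite{ASS}. Once the $\lambda_i$ are absorbed into the basis, setting the last nonzero coordinate to $1$ forces the eigenvalue to be $1$. This one step decouples the equations, removes the component in the nullspace, and selects each eigenvector exactly once. There are no minors, no orbits and no sum over supports. The saving is large compared with \cite{Rob}. Compared with \cite{CS,ASS} it is modest: the ingredients are theirs, arranged so as to give the whole theorem in fewer steps.

\subsection{Earlier work on the equations}

Robeva found quadrics that vanish on odeco tensors and conjectured that they generate the ideal of all such polynomials. Boralevi, Draisma, Horobe\c t and Robeva \cite{BDHR} showed that the real zeros of the quadrics are exactly the odeco tensors. The conjecture itself is false in general \cite{Koi}, and Biaggi, Draisma and Seynnaeve \cite{BDS} show that it fails for $d=3$ and $n\geq12$.

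For $n=2$, the proof in \cite{Rob} checks the Gr\"obner basis property in Macaulay2 for $d\leq9$ and reduces the S-pairs for larger $d$ to those cases. Separate arguments then give the dimension and, by a degeneration to the rational normal curve, primality. We know of no other published proof. Oeding, Robeva and Sturmfels \cite[Section 3]{ORS} quote the result, discuss it in terms of minors, and give determinantal equations for related varieties of binary forms.

We obtain all three assertions from one linear independence statement, Lemma \ref{lem:independent}, with no S-pairs and no computer. The technique, which compares standard monomials with the leading terms of a parametrization, is familiar from the theory of Sagbi bases; see \cite{CHV} and \cite[Chapter 11]{Stu}. The term order and the link with the rational normal curve are Robeva's. What we add is a parametrization, and an order on its monomials, for which the comparison is immediate.

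\section{The Eigenvectors of an Odeco Tensor}\label{sec:eigen}

Throughout this section $d\geq3$, as the formula requires.

\begin{theorem}[{\cite[Theorem 2.3]{Rob}}]\label{thm:eigen}
Let $T=\sum_{i=1}^l\lambda_iv_i^{\otimes d}$, where $1\leq l\leq n$, the vectors $v_i\in\mathbb R^n$ are orthonormal, and all $\lambda_i$ are nonzero. Let $V$ be the $l\times n$ matrix with rows $v_1,\dots,v_l$. For each $i$, fix a complex value $\alpha_i$ of $\lambda_i^{-1/(d-2)}$.

Every nonzero vector in $\ker V\subseteq\mathbb C^n$ is an eigenvector of $T$. Up to scaling, $T$ has exactly $\frac{(d-1)^l-1}{d-2}$ other eigenvectors, namely
\begin{equation}\label{eq:list}
\eta_1\alpha_{i_1}v_{i_1}+\cdots+\eta_{k-1}\alpha_{i_{k-1}}v_{i_{k-1}}+\alpha_{i_k}v_{i_k},
\end{equation}
one for each nonempty set $\{i_1<\cdots<i_k\}\subseteq\{1,\dots,l\}$ and each tuple $(\eta_1,\dots,\eta_{k-1})$ of $(d-2)$-nd roots of unity.
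\end{theorem}

\begin{example}
Let $v_1,v_2,v_3$ be an orthonormal basis of $\mathbb R^3$ and let $T=v_1^{\otimes4}-4v_2^{\otimes4}$. Take $\alpha_1=1$ and $\alpha_2=\sqrt{-1}/2$. The nullspace of $V$ is spanned by $v_3$. Grouped by the last index $i_k$, the other $1+3$ eigenvectors are
\[
v_1;\qquad \alpha_2v_2,\quad v_1+\alpha_2v_2,\quad -v_1+\alpha_2v_2.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Put $\tilde v_i=\alpha_iv_i$. By orthonormality, each $w\in\mathbb C^n$ has a unique expression $w=\sum_ic_i\tilde v_i+z$ with $z\in\ker V$, and then $v_i\cdot w=\alpha_ic_i$. Since $\lambda_i\alpha_i^{d-2}=1$, formula \eqref{eq:contraction} becomes
\begin{equation}\label{eq:power}
Tw^{d-1}=\sum_{i=1}^lc_i^{\,d-1}\tilde v_i.
\end{equation}
This vanishes on $\ker V$, which proves the first claim.

If $w\notin\ker V$, scale $w$ in the unique way that makes its last nonzero coefficient $c_m$ equal to $1$. Then $\tilde v_m$ has coefficient $1$ in both $w$ and $Tw^{d-1}$. So $w$ is an eigenvector if and only if $Tw^{d-1}=w$, that is,
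\[
z=0\qquad\text{and}\qquad c_i^{\,d-1}=c_i\quad\text{for all }i<m.
\]
The $d-1$ solutions of $c^{d-1}=c$ are $0$ and the $(d-2)$-nd roots of unity. This gives exactly the vectors \eqref{eq:list}, with $i_k=m$, and their number is $\sum_{m=1}^l(d-1)^{m-1}=\frac{(d-1)^l-1}{d-2}$.
\end{proof}

\begin{remark}
The same normalization shows that each point \eqref{eq:list} has multiplicity one in the projective scheme defined by the $2\times2$ minors of $[\,Tw^{d-1}\mid w\,]$. Write this matrix in the coordinates $(c,z)$. On the chart $c_m=1$, one of its rows is $(1,1)$, so the ideal of minors is generated by the entries of the difference of the two columns. Up to sign, these are the coordinates of $z$ and the polynomials $c_i^{d-1}-c_i$, whose roots are simple.
\end{remark}

\section{The Binary Odeco Variety}\label{sec:variety}

Now let $n=2$ and $d\geq2$. We use the coordinates $u_0,\dots,u_d$ on $S^d(\mathbb C^2)$, where $u_i$ is $d!$ times the entry with $i$ indices equal to $1$ and $d-i$ indices equal to $2$. In \cite{Rob} this coordinate is called $u_{i,d-i}$. Let $P\subseteq\mathbb C[u_0,\dots,u_d]$ be the ideal of polynomials that vanish on all odeco tensors. Its zero set is the \emph{odeco variety}.

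For $0\leq r,s\leq d-1$, put $B(r,s)=u_ru_s+u_{r+1}u_{s+1}$. Robeva's quadrics are the differences $B(r,s)-B(r',s')$ with $r+s=r'+s'$. By telescoping, they have the same span as the consecutive differences
\begin{equation}\label{eq:quadrics}
\begin{aligned}
g_{ij}&=B(i-1,j)-B(i,j-1)\\
&=u_i(u_{j+1}-u_{j-1})-u_j(u_{i+1}-u_{i-1}),\qquad 1\leq i,j\leq d-1.
\end{aligned}
\end{equation}
In the notation of \cite{Rob}, $g_{ij}=f_{y,v,1,2}=f_{v,y,2,1}$ with $y=(i-1,d-i)$ and $v=(j,d-1-j)$. Since $g_{ji}=-g_{ij}$, it is enough to take $i<j$.

The term order $\prec$ of \cite{Rob} compares monomials first by weight, where $u_i$ has weight $i$, and then lexicographically, with $u_d\succ\cdots\succ u_0$.

\begin{example}
For $d=4$ there are three quadrics, shown here with their leading monomials underlined:
\begin{align*}
g_{12}&=\underline{u_1u_3}-u_2^2+u_0u_2-u_1^2,\\
g_{13}&=\underline{u_1u_4}-u_2u_3+u_0u_3-u_1u_2,\\
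g_{23}&=\underline{u_2u_4}-u_3^2+u_1u_3-u_2^2.
\end{align*}
\end{example}

\begin{theorem}[{\cite[Theorem 3.6]{Rob}}]\label{thm:binary}
The quadrics $g_{ij}$ with $1\leq i<j\leq d-1$ generate $P$ and form a Gr\"obner basis for $\prec$. The ideal $P$ is prime, and its zero set has dimension $3$.
\end{theorem}

The proof uses the $\mathbb C$-algebra homomorphism
\[
\phi:\mathbb C[u_0,\dots,u_d]\to\mathbb C[a,b,t,t^{-1}],\qquad u_i\mapsto a\,t^i+b\,(-1/t)^i.
\]
We first identify its kernel with $P$, and then exhibit monomials whose images are linearly independent.

\begin{lemma}\label{lem:kernel}
We have $P=\ker\phi$, and every $g_{ij}$ lies in $P$.
\end{lemma}

\begin{proof}
For real $a,b,t$ with $t\neq0$, the values of the $\phi(u_i)$ are the coordinates of
\[
\frac1{d!}\Big(a\,(t,1)^{\otimes d}+b\,(-1/t,1)^{\otimes d}\Big),
\]
which is odeco because the two vectors are orthogonal. Conversely, every odeco tensor can be written as $\lambda_1(\cos\theta,\sin\theta)^{\otimes d}+\lambda_2(-\sin\theta,\cos\theta)^{\otimes d}$. If $\sin\theta\cos\theta\neq0$, it has the displayed form with $t=\cot\theta$. Otherwise it is a limit of tensors of that form. Hence $g\in P$ if and only if $\phi(g)$ vanishes for all real $a,b,t$ with $t\neq 0$, that is, if and only if $\phi(g)=0$.

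Both $\rho=t$ and $\rho=-1/t$ satisfy $\rho-1/\rho=t-1/t$. Therefore $\phi(u_{i+1}-u_{i-1})=(t-1/t)\,\phi(u_i)$, and \eqref{eq:quadrics} gives $\phi(g_{ij})=0$.
\end{proof}

\begin{definition}
A monomial $u_0^p\,u_{i_1}\cdots u_{i_q}$, with $p,q\geq0$ and $i_1,\dots,i_q\geq1$, is \emph{balanced} if any two of $i_1,\dots,i_q$ differ by at most $1$.
\end{definition}

\begin{lemma}\label{lem:independent}
The images under $\phi$ of the balanced monomials are linearly independent.
\end{lemma}

\begin{proof}
Order the Laurent monomials $t^sb^pa^q$ lexicographically by $(s,p,q)$. This order is compatible with multiplication. The leading monomial of $\phi(u_0)=a+b$ is $b$, and that of $\phi(u_i)$ is $t^ia$ for $i\geq1$. So the leading monomial of $\phi(u_0^p\,u_{i_1}\cdots u_{i_q})$ is
\[
t^sb^pa^q,\qquad\text{where }s=i_1+\cdots+i_q.
\]
A balanced monomial is determined by $(s,p,q)$. This is clear if $q=0$. If $q>0$, write $s=kq+r$ with $0\leq r<q$; then $r$ of the indices must equal $k+1$ and the others must equal $k$. Thus the images have distinct leading monomials, and so they are linearly independent.
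\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
\textit{The quadrics form a Gr\"obner basis of $P$.} For $i<j$, the monomials of largest weight in $g_{ij}$ are $u_iu_{j+1}$ and $u_{i+1}u_j$, and the first is lexicographically larger. The leading monomials of the quadrics are therefore all the $u_iu_k$ with $i\geq1$ and $i+2\leq k\leq d$. A monomial is divisible by none of them exactly when it is balanced.

Divide any $g\in P$ by the $g_{ij}$. The remainder is a linear combination of balanced monomials. It lies in $\ker\phi$ by Lemma \ref{lem:kernel}, so it is zero by Lemma \ref{lem:independent}. As every element of $P$ reduces to zero, the $g_{ij}$ generate $P$ and form a Gr\"obner basis.

\medskip
\textit{The ideal $P$ is prime of dimension $3$.} The map $\phi$ embeds $\mathbb C[u_0,\dots,u_d]/P$ in a domain of transcendence degree $3$ over $\mathbb C$. So $P$ is prime, of dimension at most $3$. Every monomial in $u_0,u_1,u_2$ is balanced, so these three variables are algebraically independent modulo $P$ by Lemma \ref{lem:independent}. Hence the dimension is exactly $3$.
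\end{proof}

\begin{remark}
The proof also gives the Hilbert function. The balanced monomials form a basis of $\mathbb C[u_0,\dots,u_d]/P$, and those of degree $m$ correspond to the pairs $(q,s)$ with $0\leq q\leq m$ and $q\leq s\leq dq$. Their number is $(d-1)\binom{m+1}2+m+1$. In particular, the binary odeco variety is the cone over a surface of degree $d-1$ in $\mathbb{CP}^d$.
\end{remark}

\end{document}
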